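# Multi-rate multi-product formulas for Hamiltonian simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling product formulas at random allows quantum dynamics to be estimated with one control qubit, trading circuit depth for repetitions. For Hamiltonians whose terms differ widely in norm, the best known schemes exceed a recent lower bound by a factor that grows with time and precision. In this work, we introduce two randomized multi-product formulas that apply each term at its own rate. Both are exact on average, have resolution factor at most $1+\delta$, and treat the terms as black boxes. For norms decaying as $k^{-\alpha}$ with any $\alpha>1$, the first has expected depth $O(T(T/\delta)^{1/(2\alpha-1)})$, where $T$ is the normalized time. This meets the lower bound of Zlokapa, Allen and Harrow up to a constant. The second formula uses almost no backward evolution, and its depth is governed by the $\ell_{2/3}$ quasi-norm of the term norms. We prove that, for every list of norms, no multi-product formula with bounded resolution factor and bounded backward evolution is shallower by more than a constant factor.

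## 1 Introduction

Simulating time evolution is a central task for quantum computers, and on early devices circuit depth is the main obstacle. Faehrmann, Steudtner, Kueng, Kieferová and Eisert [1] proposed to save depth by writing the evolution as a linear combination of product formulas and sampling from it. The price is a number of runs that grows with the 1-norm $\Xi$ of the coefficients, called the *resolution factor*. Their formulas reach order $2\chi R$ at depth $O(LR\,5^{\chi-1})$ for $L$ terms. However, $\Xi$ must be optimized numerically, and it grows exponentially with the number of time steps.

Much has been achieved since. Write $T$ for the time multiplied by the sum of the term norms. For Pauli terms, exact sampling schemes with constant overhead have depth $O(T^2)$ [2–4]. Randomly compensating the error of a Trotter–Suzuki formula [5] gives depth $LT^{1+o(1)}$ [6–9], and extrapolation makes the dependence on precision logarithmic [10]. For fixed $L$ and long times, Murota, Dai and Koczor [11] recently gave a single product formula of depth $O(T\log^{4/3+o(1)}(T/\varepsilon))$.

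In electronic structure and in systems with power-law interactions, $L$ is very large and most terms are small. The best schemes then apply a product formula to the $K$ largest terms and sample the rest as in qDRIFT [12–16]. Zlokapa, Allen and Harrow [17] proved that simulation to trace distance $\delta$ requires

$$\Omega\Big(\min_{K\ge0}\Big[KT+\frac1\delta\Big(\sum_{k>K}a_k\Big)^2\Big]\Big)\tag{1}$$

two-qubit gates, where $a_k$ is the $k$-th largest term norm multiplied by the time. Their hard Hamiltonians are two-local and constant on unit time intervals. Their upper bound carries an extra factor $(T/\delta)^{o(1)}$ on $KT$, inherited from the high-order formula. High order also requires backward evolution [5, 18], which a programmable simulator may not offer.

This work has two aims. First, we remove the extra factor for polynomially decaying norms, and remove the bias as well. Second, we determine the optimal depth, for all norms, when backward evolution is scarce. Table 1 summarizes the outcome.

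| Method | Error | Resolution | Backward time | Depth |
|---|---|---|---|---|
| Ref. [1], $r=\Omega(T)$ steps | nonzero | $e^{\Theta(r)}$ | unrestricted | $\Theta(Lr)$ |
| Refs. [2–4], Pauli terms | $0$ | $1+\delta$ | – | $Tx$ |
| Composite, high order [14, 17] | $\delta$ | $1$ | unrestricted | $Tx^{\gamma+o(1)}$ |
| **Theorem 1** | $0$ | $1+\delta$ | unrestricted | $Tx^{\gamma}$ |
| Composite, second order [14] | $\delta$ | $1$ | $0$ | $Tx^{(1+\gamma)/2}$ |
| **Theorem 2(a)** | $\delta$ | $1$ | $0$ | $Tx^{\max(\gamma,1/2)}$ |
| **Theorem 2(b)** | $0$ | $1+\delta$ | $\le\delta$ on average | $Tx^{\max(\gamma,1/2)}$ |

*Table 1: Depth, up to constants, for norms proportional to $k^{-\alpha}$ and large $L$. Here $x=T/\delta$, $\gamma=1/(2\alpha-1)$ and $\alpha\ne3/2$. The first row has fixed $R$ and $\chi$. Depths of exact formulas are expectations.*

Several ingredients are known. Multiple time steps are standard in molecular dynamics [19] and have been used in quantum simulation [20, 21]. Drawing one point per cell is Haber's quadrature rule [22]. Sampling the Trotter error is the idea of Refs. [6–9], and Ref. [8] is closest to our use of it. The new elements are a hierarchy of rates whose total cost is a geometric series, the stratified formula with its exact correction, and the lower bound.

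Section 2 reviews randomized multi-product formulas. Section 3 presents the constructions and results, and Section 4 proves them. Section 5 compares them with earlier bounds.

## 2 Multi-product formulas

Let $H=\sum_{k=1}^Lh_k$ with $\|h_k\|\le\lambda_k$ and $\lambda_1\ge\dots\ge\lambda_L>0$. We rescale time so that $\sum_k\lambda_k=1$. The target is $U=e^{-iHT}$ with $T\ge1$. Put $a_k=\lambda_kT$ and $g_k=h_k/\lambda_k$. As in Ref. [1], an *oracle call* is a unitary $e^{-i\theta g_k}$ with any real angle $\theta$, and it may be controlled on one qubit.

**Definition 1 (Randomized multi-product formula).** A formula consists of a number $\Xi\ge1$ and a random unitary $V$, which is a phase times a product of oracle calls. The law of $V$ may not depend on the $g_k$. The formula has *error* $\varepsilon$ if

$$\|\Xi\,\mathbb EV-U\|\le\varepsilon$$

for all Hermitian matrices $g_k$ of norm at most one, and it is *exact* if $\varepsilon=0$. The *depth* of a sample is its number of calls. Its *backward time* is the sum of $|\theta|$ over its calls with $\theta<0$.

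Sums of unitaries below may include integrals. Their *weight* is the 1-norm of their coefficients.

A formula can be used in two ways. The circuit of Ref. [1] applies two independent samples, conditioned on the two states of the control qubit. For $\|O\|\le1$, it estimates $\mathrm{tr}(OU\rho U^\dagger)$ to accuracy $O(\varepsilon)$ in $O(\Xi^4/\varepsilon^2)$ runs. With an exact formula, any accuracy is reached without changing the circuits.

Alternatively, one can simply apply $V$. The resulting channel is within trace distance $2\|\mathbb EV-U\|$ of the ideal one [23]. For an exact formula, this is at most $2(\Xi-1)$.

We use the Suzuki formula $S_p(\tau)$ of even order $p$ [5]. It agrees with the exponential of a sum up to $O(\tau^{p+1})$. Each summand occurs in it at most $\Upsilon=2\cdot5^{p/2-1}$ times, each time for a duration of modulus at most $|\tau|$.

## 3 Randomized sampling at multiple rates

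### 3.1 Nested formulas

Applying the $K$ largest terms at a common rate is wasteful, because the rate is dictated by the few largest among them. We instead refine the time step as the set of terms shrinks.

**Definition 2 (Nested multi-product formula).** Fix $q>0$, an even $p>q$, and an integer $r$ with $r^{p-q}\ge\Upsilon(2\Upsilon)^q$. Put $M=2\Upsilon r$. Given an integer $K\ge1$, let $K_\ell=K/M^\ell$ and $A_\ell=\sum_{k\le K_\ell}h_k$.

1. Cut $U$ into $\lceil T\rceil$ equal steps $e^{-i\tau H}$, and replace each by $e^{-i\tau A_0}$.
2. For $\ell=1,2,\dots$, cut each exponential of $A_{\ell-1}$ into $r$ equal steps. Replace each step by $S_p$ for the summands $A_\ell$ and $h_k$, $K_\ell<k\le K_{\ell-1}$. Stop after the first level with $K_\ell<1$.
3. Restore the remainder of every replacement by random pulses, as specified in Lemmas 2 and 3.

**Theorem 1 (Depth of nested formulas).** *For every $q>0$ there is a constant $C_q$ such that the following holds. For all $K\ge1$ and $0<\delta\le1$, the nested formula is exact, has $\Xi\le1+\delta$, and has expected depth at most $C_q\mathcal N$, where*

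$$\mathcal N=KT+\frac1\delta\Big(\sum_{k=1}^La_k\min(1,k/K)^q\Big)^2.\tag{2}$$

*The depth exceeds $C_q(\mathcal N+\ln(1/\varepsilon))$ with probability at most $\varepsilon$.*

Eq. (2) is the expression in Eq. (1) with the sharp cutoff at $K$ replaced by a polynomial one of any degree. The two agree up to a constant whenever $\sum_{k\le K}a_k(k/K)^q=O(\sum_{k>K}a_k)$ at the minimizing $K$.

**Corollary 1 (Optimal depth for power laws).** *Let $\lambda_k\propto k^{-\alpha}$ with $\alpha>1$, and put $K_*=(T/\delta)^{1/(2\alpha-1)}$. There is an exact formula with $\Xi\le1+\delta$ and expected depth $O_\alpha(TK_*)$.*

*Suppose also that $L\ge2K_*$, that $T$ is an integer and that $\delta$ is small enough. Then simulating two-local Hamiltonians with these norms that are constant on unit intervals, to trace distance $\delta$, takes $\Theta_\alpha(TK_*)$ two-qubit gates in the worst case.*

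### 3.2 Stratified formulas

The second construction has a forward-only skeleton.

**Definition 3 (Stratified product formula).** Divide the indices $2,\dots,L$ into a *fast* set $F$ and a *slow* group. Let $a_0$ be the sum of $a_j$ over the slow group. For $k\in F\cup\{0\}$, choose a positive integer $n_k$ and put $\theta_k=a_k/n_k$.

1. For each $k\in F$, cut $[0,T]$ into $n_k$ equal cells. In each cell, place a pulse $e^{-i\theta_kg_k}$ at a uniformly random time.
2. Do the same for the slow group with $n_0$ cells. Its pulses are $e^{-i\theta_0g_j}$, with $j$ drawn with probability $a_j/a_0$.
3. Apply the pulses in time order, evolving under $h_1$ between them.

All choices are independent. The optimal depth turns out to be

$$\mathcal D(\delta)=\min_{1\le K\le L}\Big[\sqrt{\frac T\delta}\Big(\sum_{k=2}^Ka_k^{2/3}\Big)^{3/2}+\frac1\delta\Big(\sum_{k>K}a_k\Big)^2\Big].\tag{3}$$

**Theorem 2 (Depth of stratified formulas).** *Let $0<\delta\le1$.*

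*(a) There is a stratified product formula with $\Xi=1$, error $\delta$, no backward time and depth $O(\mathcal D(\delta)+1)$.*

*(b) There is an exact formula with $\Xi\le1+\delta$, expected backward time at most $\delta$ and expected depth $O(\mathcal D(\delta)+1)$.*

Sheng [18] showed that positive times and positive coefficients limit a splitting to order two. The following converse is quantitative, and it allows arbitrary coefficients and some backward evolution.

**Theorem 3 (Lower bound).** *There are absolute constants $c,C>0$ with the following property. Let a formula have error $\varepsilon\le1/2$ and resolution factor $\Xi$. Let every sample have depth at most $D$ and backward time at most $\beta$. If $\delta>0$ satisfies $\delta\ge\varepsilon+\ln\Xi+\beta$ and $T\ge C(1+\delta)$, then*

$$D+1\ge c\,\mathcal D(\delta+\delta^2).$$

Since $\mathcal D(s\delta)\ge\mathcal D(\delta)/s$ for $s\ge1$, Theorem 2(a) is optimal up to a constant for every list of norms, once $T$ exceeds a constant and $\delta\le1/2$.

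The same holds for Theorem 2(b) at $\delta=1$. Consider any exact formula with $\Xi\le2$, expected depth $\bar D$ and expected backward time at most one. Replace each sample of depth above $16\bar D$ or backward time above $16$ by $\pm\mathbb I$ with a random sign. This causes error at most $1/4$, so Theorem 3 gives $\bar D+1=\Omega(\mathcal D(1))$.

## 4 Proofs

Both constructions access a bare term through a variant of M. Riesz's interpolation formula [24].

**Lemma 1 (Terms from their exponentials).** *There are real $c_j,\vartheta_j$, $j\in\mathbb Z$, with $\sum_j|c_j|\le2$ and $\sum_j|c_j\vartheta_j|\le2$, such that*

$$-ix=\sum_jc_je^{-i\vartheta_jx}\qquad(|x|\le1).$$

*The set of pairs $(c_j,\vartheta_j)$ is invariant under negation.*

*Proof.* Let $\vartheta_j=(2j+1)\pi/4$. The Fourier series of the triangle wave gives $x=\frac{16}{\pi^2}\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}\sin\vartheta_jx$ for $|x|\le2$. Averaging over shifts of $x$ in $[-1,1]$ gives the identity with

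$$c_j=\frac{8(-1)^j}{\pi^2(2j+1)^2}\,\frac{\sin\vartheta_j}{\vartheta_j}.$$

Both bounds follow from $\sum_{j\in\mathbb Z}(2j+1)^{-2}=\pi^2/4$. ∎

### 4.1 Nested formulas

An *atom of length $n$* is an operator $X=\pm Wg_kW^\dagger$, where $W$ is a product of $n$ calls. Any exponential $e^{-i\vartheta X}$ costs $2n+1$ calls. A positive measure $\mu=\mu_u\,du$ on times and atoms *generates* the time-ordered exponential of $-iE(u)$, where $E(u)=\int X\,\mu_u(dX)$.

The next lemma is the black-box version of the continuous-time sampling of Ref. [3].

**Lemma 2 (Sampling a remainder).** *Let $R$ be generated by a measure $\mu$ of mass $\eta$, and let $0<\theta\le1$. Then $R=\Xi\,\mathbb EV$ with $1\le\Xi\le e^{5\eta\theta}$. Here $V$ is a sign times a time-ordered product of exponentials of atoms, drawn from a Poisson process of intensity at most $6\mu/\theta$.*

*Proof.* Write

$$-ix=\frac{e^{-i\theta x}-1}{\theta}-\sum_{m\ge2}\frac{\theta^{m-1}(-ix)^m}{m!}.$$

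By Lemma 1, $(-ix)^m$ is a real combination of exponentials of weight at most $2^m$. Hence $-ix=-1/\theta+\int e^{-i\vartheta x}\nu(d\vartheta)$ on $[-1,1]$, for a signed measure with

$$1/\theta\le\|\nu\|\le1/\theta+(e^2-3)\theta.$$

Apply this identity to every atom in $E(u)$. The scalar part contributes the factor $e^{-\eta/\theta}$. The Dyson series of the rest is $e^{\eta\|\nu\|}$ times an expectation over a Poisson process of intensity $|\nu|\otimes\mu$. Thus $\Xi=e^{\eta(\|\nu\|-1/\theta)}$. ∎

The remainder of a step is proportional to the norm of the terms split off in that step.

**Lemma 3 (Remainder of one step).** *Let $\mathcal A,\mathcal B$ be disjoint index sets. Put $A=\sum_{k\in\mathcal A}h_k$, $B=\sum_{k\in\mathcal B}h_k$ and $b=\sum_{k\in\mathcal B}\lambda_k$. Let $S_p$ have the summands $A$ and $h_k$, $k\in\mathcal B$, and put $S_0(\tau)=e^{-i\tau A}$. For $|\tau|\le1$,*

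$$e^{-i\tau(A+B)}=S_p(\tau)R,$$

*where $R$ is generated by a measure, independent of the $g_k$, with $\int e^{n}\,d\mu\le C_p\,b\,|\tau|^{p+1}$. Here $n$ is the length of the atom.*

*Proof.* We may take $\tau>0$, by changing the signs of all terms otherwise. For $p=0$, set $\Upsilon=1$. Write $S_p(u)=e^{-iuY_m}\cdots e^{-iuY_1}$, and let $S_{<j}$ be the product of the $j-1$ rightmost factors. As in Ref. [25], $R(u)=S_p(u)^{-1}e^{-iu(A+B)}$ obeys $R'=-iER$ with

$$E(u)=S_p^{-1}(A+B)S_p-\sum_jS_{<j}^{-1}Y_jS_{<j}.$$

Expand the conjugations in powers of $u$, and expand $A$, $B$ and the $Y_j$ in the $g_k$. The coefficient of $u^n$ is a real combination of the operators $(i\,\mathrm{ad}_{g_{k_1}})\cdots(i\,\mathrm{ad}_{g_{k_n}})g_{k_0}$.

Two sets of terms sum to zero and can be discarded. The orders $n<p$ vanish because $R=\mathbb I+O(u^{p+1})$. At every order, the terms with no index in $\mathcal B$ also vanish, because $R=\mathbb I$ when $h_k=0$ for all $k\in\mathcal B$.

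The $Y_j$ together have weight at most $\Upsilon$, of which at most $\Upsilon b$ comes from $\mathcal B$. There are $n+1$ positions for an index in $\mathcal B$. So the remaining terms of order $n$ have weight at most $2(n+1)\,b\,\Upsilon^{n+1}/n!$.

Lemma 1, applied to $\mathrm{ad}_g/2$, gives

$$i[g,X]=-2\sum_jc_j\,e^{-i\vartheta_jg/2}Xe^{i\vartheta_jg/2}.$$

Each nested commutator is therefore a positive combination of atoms of length $n$, of weight at most $4^n$. Consequently,

$$\int e^n\,d\mu\le\int_0^\tau\sum_{n\ge p}2(n+1)\,b\,\Upsilon\,\frac{(4e\Upsilon u)^n}{n!}\,du\le C_p\,b\,\tau^{p+1}.\qquad∎$$

This measure is explicit. It can be sampled by drawing $n$, then drawing the factors independently, and thinning.

*Proof of Theorem 1.* Keeping all remainders from Lemma 3 makes Definition 2 an exact factorization of $U$. Let $\eta$ be the sum of $\int e^nd\mu$ over these remainders. Step 1 contributes $O(\sum_{k>K}a_k)$ to $\eta$.

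By induction, level $\ell$ receives at most $2T(\Upsilon r)^{\ell-1}$ exponentials of $A_{\ell-1}$, each of duration at most $r^{1-\ell}$. The number of calls it produces is at most

$$2T(\Upsilon r)^\ell K_{\ell-1}=2TKM\,2^{-\ell}.$$

Summing over levels gives at most $2TKM$ deterministic calls.

Let $b_\ell$ be the sum of $\lambda_k$ over $K_\ell<k\le K_{\ell-1}$. Level $\ell$ contributes to $\eta$ at most

$$2T(\Upsilon r)^\ell\,C_p\,b_\ell\,r^{-\ell(p+1)}=2C_pTb_\ell\Big(\frac{\Upsilon}{r^p}\Big)^\ell\le2C_pTb_\ell\,M^{-q\ell},$$

by the choice of $r$. Every index at this level has $k/K>M^{-\ell}$. Hence

$$\eta=O_q\Big(\sum_ka_k\min(1,k/K)^q\Big),$$

and in particular $\eta=O_q(T)$.

Apply Lemma 2 independently to all remainders, with $\theta=\min(1,\delta/(10\eta))$. The result is exact, and $\Xi\le e^{\delta/2}\le1+\delta$. The number $Z$ of random calls is compound Poisson, so

$$\ln\mathbb E\,e^{Z/3}\le\frac6\theta\int e^{(2n+1)/3}d\mu\le\frac{9\eta}\theta\le9\eta+\frac{90\eta^2}\delta=O_q(\mathcal N).$$

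Jensen's inequality bounds $\mathbb EZ$, and Markov's inequality gives the tail bound. ∎

*Proof of Corollary 1.* Take $q=\alpha$ and $K=\lceil K_*\rceil$. Since $a_k\le Tk^{-\alpha}$, the sum in Eq. (2) is $O_\alpha(TK^{1-\alpha})$. Thus $\mathcal N=O_\alpha(TK_*)$.

For a piecewise constant Hamiltonian, apply this result on each unit interval with parameter $\delta/(4T)$. Abort any sample that exceeds the tail bound for $\varepsilon=\delta/(2T)$. Each interval costs $O_\alpha(K_*+\ln(2T/\delta))=O_\alpha(K_*)$ gates and incurs trace distance at most $\delta/T$.

For the converse, evaluate Eq. (1). If $K\ge K_*$, its first term is at least $TK_*$. If $K<K_*\le L/2$, then $\sum_{k>K}a_k=\Omega_\alpha(TK_*^{1-\alpha})$, so its second term is $\Omega_\alpha(TK_*)$. ∎

### 4.2 Stratified formulas

For positive reals $\mathbf n=(n_2,\dots,n_L)$, define

$$\mathcal E(\mathbf n)=\sum_{k\ge2}\frac{a_k^2}{n_k}\min\Big(1,\frac T{n_k}\Big).$$

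**Lemma 4 (Allocation of pulses).** *The least value of $\sum_kn_k$ subject to $\mathcal E(\mathbf n)\le\delta$ lies between $\mathcal D(\delta)$ and $2\mathcal D(\delta)$.*

*Proof.* Sorting the $n_k$ in decreasing order does not increase $\mathcal E$. We may then assume that $n_k\ge T$ exactly for $k\le K$. Hölder's inequality gives

$$\sum_{k=2}^Ka_k^{2/3}\le\Big(\frac\delta T\Big)^{1/3}\Big(\sum_{k=2}^Kn_k\Big)^{2/3},\qquad\Big(\sum_{k>K}a_k\Big)^2\le\delta\sum_{k>K}n_k.$$

This is the lower bound. Conversely, take the minimizing $K$ in Eq. (3). Choose $n_k\propto a_k^{2/3}$ for $k\le K$ and $n_k\propto a_k$ for $k>K$, with totals equal to twice the two terms there. Then $\mathcal E\le\delta/4+\delta/2$. ∎

Put $\Gamma=2^{10}$ and $\delta'=\delta/(4\Gamma)$, and take an optimal allocation for $\delta'$. Let $F=\{k:n_k\ge T\}$, and round these $n_k$ up. Let $n_0$ be the sum of the other $n_k$, rounded up. An empty slow group is omitted. By Cauchy–Schwarz,

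$$n_0\theta_0^2+T\sum_{k\in F}\theta_k^2\le\delta'.\tag{4}$$

The total number of cells is $n=O(\mathcal D(\delta)+1)$, and all $\theta_k\le1/8$.

We pass from $U$ to Definition 3 one term at a time. A *schedule* consists of a set of running terms and a time-ordered list of events. An event is either a pulse with nonnegative angle or an *insertion* of a bare $g_j$. The value of the schedule is the ordered product of the events and of the evolution under the running terms between them. Its *strength* on an interval $I$ is

$$s_I=|I|\sum_{j\text{ running}}\lambda_j+(\text{sum of pulse angles in }I)+(\text{number of insertions in }I).$$

**Lemma 5 (Converting one cell).** *Let $I$ be a cell of $k\in F$, and let $Y$ be a schedule on $I$ in which $k$ is not running. The value of $Y$ with $k$ running equals the mean value of $Y$ with a random pulse of $k$ added, plus $\sum_{m\ge2}Z_m$.*

*Here $Z_m$ is a combination of schedules of weight at most $2(m-1)s_I\theta_k^m/m!$. Compared with $Y$, each of them has $m$ or $m+1$ more insertions, at most one more pulse, and the same total angle. For the slow group, the same holds with weight $2\theta_0^m/m!$.*

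*Proof.* Let $Y[u_1,\dots,u_m]$ denote $Y$ with $g_k$ inserted at the listed times, and let the $u_i$ be independent and uniform in $I$. The Dyson series of the running term and the Taylor series of the pulse are

$$\sum_m\frac{(-i\theta_k)^m}{m!}\,\mathbb E\,Y[u_1,\dots,u_m]\qquad\text{and}\qquad\sum_m\frac{(-i\theta_k)^m}{m!}\,\mathbb E\,Y[u_1,\dots,u_1].$$

They agree for $m=0,1$. For $m\ge2$, move the insertions at $u_2,\dots,u_m$ to $u_1$ one by one. Each move produces a commutator of $g_k$ with the stretch that it crosses. Expand this commutator with the Leibniz rule and

$$[g_k,e^{-isG}]=-i\int_0^se^{-i(s-s')G}[g_k,G]\,e^{-is'G}ds'.$$

A running stretch contributes twice its strength in weight and adds one insertion. A pulse does the same and is split in two. An insertion of $Y$ contributes weight two, and the other copies of $g_k$ contribute nothing. Each of the $m-1$ moves thus has weight at most $2s_I$.

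For the slow group, every insertion also carries a random index. The two series again agree for $m=0,1$. For $m\ge2$, we keep both of their terms. ∎

*Proof of Theorem 2.* Convert the slow group first, and then the terms in $F$. The pulses of a converted term have total angle at most $a_k$. A schedule with $N$ insertions therefore has strength at most $T+N$ on $[0,T]$.

(a) Every schedule has norm at most one, and $\sum_{m\ge2}(m-1)/m!=1$. Discarding the $Z_m$ thus costs at most $2n_0\theta_0^2$ for the slow group and $2T\theta_k^2$ for $k\in F$. By Eq. (4), the error is at most $2\delta'$. The depth is at most $2n+1$.

(b) Now keep the $Z_m$. Assign to a schedule with $N$ insertions the potential

$$\Phi=4^Ne^{\Gamma\sigma(T+N)},$$

where $\sigma$ is the sum of $\theta_k^2$ over the unconverted $k\in F$. By Eq. (4), an additional insertion multiplies $\Phi$ by $4e^{\Gamma\sigma}\le8$.

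When $k$ is converted, each cell therefore multiplies the weighted sum of potentials by at most

$$1+\sum_{m\ge2}2(m-1)s_I\frac{\theta_k^m}{m!}\,8^{m+1}\le1+\Gamma s_I\theta_k^2.$$

The product over the cells is at most $e^{\Gamma\theta_k^2(T+N)}$. This is exactly the factor by which $\Phi$ drops when $k$ is removed from $\sigma$. So the weighted sum of potentials never increases during these conversions. Each slow cell likewise contributes a factor of at most $1+\Gamma\theta_0^2$.

We obtain $U$ as a combination of schedules in which only $h_1$ runs, with $\sum|c|\,4^N\le e^{\Gamma\delta'}=e^{\delta/4}$. Replace every insertion by oracle calls using Lemma 1. This gives

$$U=\sum_Vc_VV,\qquad\sum_V|c_V|\,2^{N_V}\le e^{\delta/4}.$$

The terms with $N_V=0$ form the stratified product formula and have weight one. Sampling in proportion to $|c_V|$ thus gives $1\le\Xi\le e^{\delta/4}$ and $\mathbb EN\le e^{\delta/4}-1\le\delta$.

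Every cell adds at most one pulse, so the depth is at most $2(n+N)+1$. Only insertions produce negative angles. By Lemma 1 and $\sum_j|c_j|\ge1$, each has mean backward time at most one. ∎

The proof also provides a sequential sampler. At each conversion, choose a term with probability equal to its weight times the ratio of the new potential to the old one. With the leftover probability, output $\pm\mathbb I$ with a random sign. Treating the first and last steps in the same way gives $\Xi=e^{\delta/4}$ exactly.

### 4.3 Lower bound

We construct Hamiltonians with a parameter $z$ on which one ideal amplitude does not depend. An accurate formula must keep this amplitude from decaying at imaginary $z$. There the dynamics is a classical random process, under which every shallow product formula loses amplitude.

The first step is a form of Carleman's formula [24].

**Lemma 6 (Continuation to imaginary parameters).** *Let $f$ be holomorphic in the upper half-plane and continuous on its closure. Suppose that $|f(x+iy)|\le e^{\xi+\beta y}$ with $\xi,\beta\ge0$, and that $|f-1|\le\varepsilon\le1/2$ on $[0,1]$. Then*

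$$\max_{1\le y\le2}|f(iy)|\ge e^{-C_1(\varepsilon+\xi+\beta)}$$

*for an absolute constant $C_1$.*

*Proof.* By shifting $f$ upward slightly and taking a limit, we may assume that it is holomorphic near the rectangle $[0,1]\times[0,3]$. Put $u=\ln|f|$ and $w=\sin(\pi x)\sinh(\pi(3-y))$. In the rectangle, $u$ is subharmonic and $w$ is nonnegative and harmonic. Green's identity gives

$$\oint(w\,\partial_nu-u\,\partial_nw)\ge0,$$

where $\partial_n$ is the outward normal derivative.

On the bottom side, $\partial_nu=\partial_x\arg f$, and both $u$ and $\arg f$ are $O(\varepsilon)$. After an integration by parts, this side contributes $O(\varepsilon)$.

On the other three sides, $w=0$, $-\partial_nw\ge0$ and $u\le u_0:=\xi+3\beta$. The integral of the nonnegative function $(u_0-u)(-\partial_nw)$ over these sides is therefore $O(u_0+\varepsilon)$. Since $-\partial_nw\ge1$ between $i$ and $2i$, the claim follows. ∎

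*Proof of Theorem 3.* The constants $c_1,c_2,c_3$ below are absolute. We choose $C_2$ large in terms of them and of $C_1$, and choose $C$ last.

**Step 1: rates.** For $\kappa>0$, put

$$\rho_k=\min\big(\kappa\lambda_k,(\kappa\lambda_k)^{2/3}\big),\qquad\rho=\sum_{k\text{ even}}\rho_k.$$

Call an even $k$ *fast* if $\rho_k\ge1$ and *slow* otherwise. The ratio $\rho/\kappa^2$ decreases continuously from $\infty$ to $0$, so we can fix $\kappa$ by

$$\rho T/\kappa^2=C_2(\delta+\delta^2).\tag{5}$$

The allocation $n_k=T\rho_k$ has $\mathcal E(\mathbf n)=\sum_{k\ge2}n_k/\kappa^2$. As the norms are sorted, $\sum_{k\ge2}n_k\le2\rho T$. Lemma 4 then gives $2\rho T\ge\mathcal D(\delta+\delta^2)/(2C_2)$. It thus suffices to derive a contradiction from

$$D+1\le c_1\rho T,\qquad c_1=1/32.\tag{6}$$

**Step 2: test Hamiltonians.** Put $\eta=(C_1+2)\delta$ and $m=\lceil4\eta\rceil$. Let $\omega$ be the average of $m$ independent uniform variables on $[-1,1]$. Its characteristic function obeys

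$$|\varphi(s)|=\Big|\frac{\sin(s/m)}{s/m}\Big|^m\le\Big(1+\frac{s^2}{3m^2}\Big)^{-m/2}.\tag{7}$$

Take independent copies $\omega_k$ for the even $k$, acting by multiplication on their joint $L^2$ space. Let $|\Omega\rangle$ be the constant function and $P=\mathbb I-|\Omega\rangle\langle\Omega|$. Two further copies $\omega_0,\omega_*$ serve as scalar parameters. For even $k$, set

$$h_k=\frac{\lambda_k}6\big(\omega_k+\omega_0\mathbf 1[k\text{ slow}]\big).$$

For odd $k$, set $h_k=\lambda_kG/\Lambda_{\rm o}$, where $\Lambda_{\rm o}=\sum_{k\text{ odd}}\lambda_k\ge1/2$ and

$$G=\frac{\omega_*-zP}6-\sum_{k\text{ even}}h_k.$$

For $z\in[0,1]$ we have $\|G\|\le1/2$, so all terms are admissible. The error guarantee extends to these operators by finite-dimensional compression and strong convergence.

Since $H=(\omega_*-zP)/6$, the function

$$f(z)=\Xi\;\mathbb E_{V,\omega_0,\omega_*}\,e^{iT\omega_*/6}\langle\Omega|V|\Omega\rangle$$

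satisfies $|f-1|\le\varepsilon$ on $[0,1]$. For $y=\operatorname{Im}z\ge0$, forward evolution under $G$ is a contraction. Backward evolution under $G$ has total duration $b\le2\beta$, so $|f(z)|\le\Xi e^{\beta y/3}$. Lemma 6 gives a $y\in[1,2]$ with

$$|f(iy)|\ge e^{-C_1\delta}.\tag{8}$$

**Step 3: a Feynman–Kac formula.** Fix a sample $V$. Lay its evolutions under $G$ end to end, by absolute duration, on an interval $[0,X]$. Each point has a direction $\pm1$, and each call of an even term sits at a point of this interval. The *net length* of a subinterval is its forward length minus its backward length. The whole interval has net length $X-2b$.

At $z=iy$, the generator $-iG$ contains the term $\nu(|\Omega\rangle\langle\Omega|-\mathbb I)$ with $\nu=y/6$. All its other terms are multiplication operators. Expand in the rank-one projector.

Up to signs and a factor $e^{2\nu b}$, the Dyson series is an expectation over a Poisson process of rate $\nu$ on $[0,X]$. Its points cut the interval into *epochs* $e$, and the $\omega_k$ are drawn afresh in every epoch. Define

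$$\Delta_{k,e}=\lambda_k\,(\text{net length of }e)-(\text{sum of the angles of the calls of }k\text{ in }e).$$

Put $\Delta_0=\sum_{k\text{ slow}}\sum_e\Delta_{k,e}$ and $\Delta_*=T-(X-2b)$. Averaging over all copies of $\omega$ gives one factor $\varphi(\Delta/6)$ for each of these quantities. By Eq. (7),

$$\big|\mathbb E_{\omega_0,\omega_*}e^{iT\omega_*/6}\langle\Omega|V|\Omega\rangle\big|\le e^{4\beta/3}\;\mathbb E\Big(1+\frac Q{108m^2}\Big)^{-m/2},\tag{9}$$

where

$$Q=\Delta_*^2+\Delta_0^2+\sum_{k\text{ even}}\sum_e\Delta_{k,e}^2.$$

**Step 4: $Q$ is large.** We claim that Eq. (6) implies

$$\Pr\big[Q<c_2\rho T/\kappa^2\big]\le e^{-c_2T}.\tag{10}$$

If $|\Delta_*|>T/2$, this follows from Eq. (5) and $T\ge C(1+\delta)$. Otherwise $X\ge T/2$, and we consider $\lfloor T/2\rfloor$ disjoint unit windows.

Call a window *good* if its backward length is at most $1/8$ and it contains at most $\rho/4$ calls of even terms. At most $8b+4D/\rho\le16\delta+T/8$ windows are not good, so at least $T/4$ are good.

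Independently of the others, each window contains exactly two Poisson points with probability at least $1/100$. Given this event, the two points are independent and uniform, and they bound an epoch $e$. There are two cases.

*The fast terms have total rate at least $\rho/2$.* In a good window, the fast terms that are called at most $\rho_k$ times have total rate $W\ge\rho/4$. For such a term, $\Delta_{k,e}/\lambda_k$ is the increment between the two points of a function with slope $\pm1$ and at most $2\rho_k$ continuous pieces.

The time that one piece spends within distance $s$ of any given value is at most $2s$ plus twice its backward length. Take $s=1/(16\rho_k)$. These times then sum to at most $1/2$ over the window. So, with conditional probability at least $1/2$,

$$\Delta_{k,e}^2\ge\frac{\lambda_k^2}{256\rho_k^2}=\frac{\rho_k}{256\kappa^2}.$$

The total rate of the terms for which this happens lies in $[0,W]$ and has mean at least $W/2$. It is therefore at least $W/4$ with probability at least $1/3$. In that event, the window contributes at least $\rho/(2^{12}\kappa^2)$ to $Q$. A Chernoff bound over the good windows gives Eq. (10).

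*The slow terms have total rate at least $\rho/2$.* With conditional probability $1/4$, the two points in a good window are at least $1/2$ apart. The epoch then has net length at least $1/4$. The slow terms not called in this window have total rate at least $\rho/4$, and $\lambda_k=\rho_k/\kappa$ for each of them. Their $\Delta_{k,e}$ thus sum to at least $\rho/(16\kappa)$. By a Chernoff bound, this happens in at least $c_3T$ windows, except with probability $e^{-c_3T}$.

Let $\Sigma$ be the sum of $\Delta_{k,e}$ over all pairs in which $k$ is slow and is not called in $e$. Its negative terms total at most $\rho b/\kappa$ in modulus. Hence $\Sigma\ge c_3\rho T/(32\kappa)$ for large $C$.

On the other hand, $\Sigma$ equals $\Delta_0$ minus at most $D$ of the $\Delta_{k,e}$. Cauchy–Schwarz and Eq. (6) give

$$Q\ge\frac{\Sigma^2}{D+1}\ge\Big(\frac{c_3}{32}\Big)^2\frac{\rho T}{\kappa^2}.$$

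This proves Eq. (10) in the second case as well.

**Step 5: conclusion.** Put $\zeta=e^{-\eta}<1$. Choose $C_2$ so that $Q\ge c_2\rho T/\kappa^2$ implies $Q/108\ge8\eta(1+4\eta)\ge8\eta m$. Since $4\eta/m\le1$, we then have

$$\Big(1+\frac Q{108m^2}\Big)^{-m/2}\le\Big(1+\frac{8\eta}m\Big)^{-m/2}\le\zeta^2.$$

Choose $C$ so that $e^{-c_2T}\le\zeta/3$. For every sample $V$, the expectation in Eq. (9) is then at most $\zeta/3+(1-\zeta/3)\zeta^2$, which is less than $\zeta$. It follows that

$$|f(iy)|<\Xi\,e^{4\beta/3}e^{-\eta}\le e^{-C_1\delta},$$

contradicting Eq. (8). ∎

## 5 Comparison

All comparisons in this section are between proven bounds.

**Power-law norms.** Let $x=T/\delta$ and let $L$ be large. Composite formulas of order $p$ have depth $O_p(\min_K[KTx^{1/p}+TxK^{2-2\alpha}])$ [14, 17]. Their exponent approaches the optimal one only as $p\to\infty$, with diverging constants. Corollary 1 attains it at any fixed even order $p>\alpha$. With $\delta$ fixed, its expected depth is also independent of the accuracy of the final estimate.

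Evaluating Eq. (3) for large $x$ gives

$$\mathcal D(\delta)=\Theta_\alpha\begin{cases}Tx^{1/(2\alpha-1)},&1<\alpha<3/2,\\ Tx^{1/2}\log^{3/2}x,&\alpha=3/2,\\ Tx^{1/2},&\alpha>3/2.\end{cases}$$

For every $\alpha>1$, this is polynomially below the second-order composite bound. Together with Corollary 1 and Theorem 3, it reveals a threshold. For $\alpha<3/2$, the stratified formula already attains Eq. (1), with no backward evolution. For $\alpha>3/2$, backward evolution reduces the optimal depth by a power of $x$.

**Equal norms.** Here $\mathcal D(\delta)=\Theta(\min(T^2/\delta,\sqrt{L/\delta}\;T^{3/2}))$. These are the depths of qDRIFT [12] and of the randomly permuted second-order formula [26]. Theorem 2(b) attains them without bias, and Theorem 3 shows that they cannot be improved without backward evolution. For two terms and no backward evolution, even a resolution factor polynomial in $T$ leaves the depth at $\Omega(T^{3/2}/\log T)$.

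**Extrapolated observables.** Theorem 3 also covers quasi-probability mixtures of maps $\rho\mapsto V\rho W^\dagger$, with $V,W$ product formulas. To see this, adjoin a vector on which all $h_k$ vanish, and apply the mixture to a coherence between that vector and the original space. This yields a formula as in Definition 1. The factor $T^{3/2}$ in the extrapolation of second-order formulas [10] is therefore unavoidable.

**Where earlier work remains better.** For fixed $L$ and $T\to\infty$, the formula of Ref. [11] is shallower than the nested formula. Our bounds also do not exploit commutators, unlike those of Refs. [7, 9, 25].

## 6 Discussion and conclusion

We have given two exact multi-product formulas for the sampling framework of Ref. [1]. Their resolution factors are prescribed in advance, so they need no numerical optimization and do not grow with time. The nested formula closes the gap to the lower bound of Ref. [17] for all power laws. The stratified formula, together with Theorem 3, settles the depth under bounded backward evolution for all norms.

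The optimality statements have definite scopes. At long times, the lower bound in Corollary 1 uses piecewise constant Hamiltonians. Theorem 3 holds for time-independent ones, but it concerns black-box terms and linear combinations of product formulas. It does not cover algorithms with coherent work registers, or Pauli terms, whose rotations can be reversed by periodicity. We have not optimized constants, and $C_q$ grows rapidly with $q$.

It remains open whether Eq. (1) is attainable with a single control qubit for every list of norms, and in particular for two terms. It would also be useful to replace the norms in Eqs. (2) and (3) by commutator quantities.
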